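\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Th}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Type}{\mathsf{Type}}
\newcommand{\Size}{\mathsf{Size}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\IWISC}{\mathsf{IWISC}}
\newcommand{\ind}{\mathsf{ind}}
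\newcommand{\ev}{\mathsf{ev}}
\newcommand{\srt}{\operatorname{srt}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\name}[1]{\ulcorner #1\urcorner}
\newcommand{\dfd}{{\downarrow}}

\title[QIITs, QW-types, and regular sizes]
{Quotient inductive-inductive types, QW-types,\\ and regular sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiore, Pitts and Steenkamp constructed initial algebras for indexed
infinitary equational theories (QWI-types) in the type theory of toposes
with natural numbers object and universes, assuming a form of the weak
choice principle WISC. We strengthen the conclusion of their theorem and
weaken its hypothesis. Without any choice principle, the existence of
non-indexed QW-types implies that of initial models for all infinitary
partial Horn theories, and hence of infinitary quotient
inductive-inductive types. All of these exist if the universe has enough
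\emph{regular sizes}. That hypothesis is strictly weaker than WISC, and
under excluded middle it is also necessary.
\end{abstract}

\maketitle

\section{Introduction}

A quotient inductive type is generated by constructors for elements and
for equations between them. In a quotient \emph{inductive-inductive} type
(QIIT), several types are generated together and later ones may be indexed
by earlier ones. For example, a type of ordinal notations might be declared
simultaneously with its order, with constructors including:
\begin{equation}\label{eq:example}
\begin{aligned}
 &O:\Type \qquad {\le}:O\to O\to\Type \qquad
   \mathsf{zero}:O \qquad \mathsf{suc}:O\to O\\
 &\mathsf{lim}:\textstyle\prod_{f:\N\to O}
   \bigl(\prod_{n:\N} f\,n\le f(n+1)\bigr)\to O\\
 &\mathsf{antisym}:\textstyle\prod_{x,y:O}\ x\le y\to y\le x\to x=y
\end{aligned}
\end{equation}
The Cauchy reals of \cite[Section~11.3]{HoTT} have a similar form. When a
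constructor has infinite arity, quotienting a type of terms need not
produce an algebra, because applying the constructor to equivalence classes
involves infinitely many choices of representative. Blass \cite{Bla83}
showed, relative to large cardinals, that ZF does not prove the existence
of initial algebras even for infinitary equational theories.

Fiore, Pitts and Steenkamp call such initial algebras \emph{QW-types}, or
\emph{QWI-types} in the many-sorted case. Their main result
\cite[Theorem~6.1]{FPS22} is that a universe in a topos with natural
numbers object has QWI-types if it satisfies $\IWISC$, an indexed form of
the axiom of weakly initial sets of covers. Declaration~\eqref{eq:example}
lies outside their schema in three ways: one sort depends on another, the
operation $\mathsf{lim}$ applies only to some sequences, and the equation
$\mathsf{antisym}$ is conditional. All three features can be expressed in
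\emph{partial Horn theories} (Section~\ref{sec:horn}).

We extend the theorem to all such theories. We also replace $\IWISC$ by an
axiom of \emph{regular sizes}, $\RS$ (Definition~\ref{def:rs}), which is a
constructive way of saying that there are arbitrarily large regular
cardinals.

\begin{theorem}\label{thm:main}
Let $\U$ be a universe in the type theory of toposes with natural numbers
object and universes.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The following are equivalent.
 \begin{enumerate}[label=\textup{(\alph*)}]
 \item $\U$ has QW-types.
 \item $\U$ has QWI-types.
 \item Every infinitary partial Horn theory in $\U$ has an initial model
  in $\U$.
 \item Every infinitary QIIT signature with parameters and arities in $\U$
  (Definition~\ref{def:qiit}) has an initial algebra in $\U$.
 \end{enumerate}
\item $\IWISC$ implies $\RS$, and $\RS$ implies \textup{(a)--(d)}. Under
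 $\RS$ the initial objects remain initial in every higher universe.
\item Assuming excluded middle, \textup{(a)--(d)} are equivalent to $\RS$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:models} we give models showing that neither implication
in~(2) can be reversed in general. The first cannot be reversed even with
excluded middle.

Part~(1) uses no choice principle. It answers the question in
\cite[Section~8]{FPS22} of whether QWI-types reduce to QW-types without
further axioms. Parts~(1) and~(2) together answer the question asked there
about QIITs. They also prove, in the type theory of toposes, Kov\'acs'
conjecture that infinitary QIITs can be constructed from WISC
\cite[Section~4.6]{Kov23}.

\subsection*{Earlier work}
An extension of \cite[Theorem~6.1]{FPS22} to conditional equations, under
the same hypothesis, is announced in \cite[Section~8]{FPS22}. Kov\'acs and
Kaposi \cite{KK20} construct all infinitary QIITs from a single one, whose
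existence they assume. Avrillon et al.\ \cite{AKLNR26} reduce generalised
algebraic theories to ones with two sorts, one still indexed by the other.
Pitts and Steenkamp \cite{PS21} and van den Berg \cite{vdB26} prove
constructive initial algebra theorems for functors that preserve suitable
colimits. Our construction needs no such preservation property.

In classical set theory the role of regular cardinals is known. Blass
\cite{Bla83} constructs free algebras in ZF from an unbounded class of
them, and obtains an uncountable one from a particular free algebra. Levy
\cite{Lev21} relates their unboundedness to generation principles, and Swan
\cite{Swa20} identifies a class of QW-types that exist in ZF alone.
Part~(3) is a type-theoretic version of Blass's results. The main novelty
here lies in the constructive parts (1) and~(2).

\section{Type theory}\label{sec:tt}

We reason informally in the type theory of \cite[Section~2]{FPS22}. It is
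extensional and has $\prod$- and $\sum$-types, finite coproducts, natural
numbers, indexed W-types, effective quotients, and universes
$\U_0:\U_1:\cdots$. There is an impredicative type of propositions
$\Prop:\U_0$, which contains the identity types and satisfies propositional
extensionality and unique choice. We write $\Pow Z$ for $Z\to\Prop$ and use
set notation for its elements. ``There exists'' always refers to the
quantifier of $\Prop$. Excluded middle is not used before
Section~\ref{sec:strength}.

\emph{Throughout, we fix universes $\U=\U_n$ and $\V=\U_m$ with $m\ge n$.}
Types in $\U$ are called \emph{small}. We identify a type with its
isomorphic copy in a higher universe.

A relation $<$ on a type is \emph{well-founded} if every predicate
$\varphi$ satisfying
$\forall i.\,(\forall j<i.\,\varphi\,j)\to\varphi\,i$ holds everywhere.
Well-founded recursion is then available: for any family of types $F$ and
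any $\alpha:\prod_i\bigl((\prod_{j<i}F\,j)\to F\,i\bigr)$, there is a
unique $r:\prod_iF\,i$ with $r\,i=\alpha\,i\,(\lambda j{<}i.\,r\,j)$. This
is proved in \cite[Section~5]{FPS22}, by an argument that uses no other
property of~$<$. We may take $F$ to be constantly $\U$, since $\U$ belongs
to the next universe.

\section{Partial Horn theories}\label{sec:horn}

Finitary partial Horn logic, with a constructive initial model theorem, is
due to Palmgren and Vickers \cite{PV07}. For a classical treatment of the
infinitary version see \cite{Kaw24}. We allow any small type as an arity,
and we need only the semantics.

\subsection{Signatures and models}
Fix a small type $I$ of sorts. A \emph{sorted type} is a small type $V$
with a function $\srt:V\to I$. For a family of types $M$ indexed by $I$ we
put $M^V=\prod_{v:V}M_{\srt v}$.

A \emph{signature} consists of $I$, a sorted type $A$ of operations, and
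for each $a:A$ a sorted type $B\,a$, its arity. The $I$-indexed family
$T(V)$ of \emph{terms} over $V$ is defined inductively: each $v:V$ is a
term of sort $\srt v$, and $a(t)$ is a term of sort $\srt a$ whenever
$t:T(V)^{B\,a}$.

\begin{definition}[\textbf{Partial algebra}]
A \emph{partial algebra} is an $I$-indexed family $M$ with, for each $a:A$,
a subtype $\dom a_M\subseteq M^{B\,a}$ and a function
$a_M:\dom a_M\to M_{\srt a}$. A \emph{homomorphism} $h:M\to N$ is a family
of functions $h_i:M_i\to N_i$ such that $u\in\dom a_M$ implies
$h\circ u\in\dom a_N$ and $a_N(h\circ u)=h(a_M\,u)$.
\end{definition}

Given $\rho:M^V$, the relation ``$t$ has value $m$ at $\rho$'' is defined
by recursion on $t$. A variable $v$ has value $\rho\,v$. The term $a(t)$
has value $m$ if there is $u\in\dom a_M$ such that each $t_b$ has value
$u_b$ and $m=a_M\,u$. A term has at most one value, and is \emph{defined}
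if it has one. By unique choice, a tuple of defined terms has a tuple of
values.

\begin{definition}[\textbf{Partial Horn theory}]
A \emph{formula} over $V$ is a small family of pairs of terms over $V$, the
two terms in each pair having the same sort. It is written
$\bigwedge_{h:H}s_h\doteq t_h$, and it holds at $\rho$ if for every $h$ the
terms $s_h$ and $t_h$ are defined and have the same value. We write $t\dfd$
for $t\doteq t$. A \emph{partial Horn theory} is a signature together with
a small family of sequents $\varphi\vdash_V\psi$ between formulas. A
\emph{model} is a partial algebra in which, for each sequent, $\psi$ holds
at every $\rho$ at which $\varphi$ does.
\end{definition}

Two facts follow by induction on terms. Homomorphisms preserve values, and
hence the truth of formulas. Also, if a tuple of terms $t$ has values $u$
at $\rho$, then the substitution instance $\varphi(t)$ holds at $\rho$ iff
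$\varphi$ holds at $u$.

\begin{example}[\textbf{Equational systems}]\label{exa:eq}
The sequents ${}\vdash_{B\,a}a(x)\dfd$, where $x$ is the tuple of all the
variables, say that every operation is total. Their models are ordinary
algebras, which we call \emph{total}. Adding a small family of sequents
${}\vdash_{V_e}l_e\doteq r_e$ gives the indexed systems of equations of
\cite[Section~3]{FPS22}. (An $I$-indexed family of arities or variables
there corresponds to its sum, viewed as a sorted type.) When $I=\one$ we
call the signature \emph{unsorted}, and we obtain the non-indexed systems.
\end{example}

\subsection{Initial models}
A small model is \emph{$\V$-initial} if it has exactly one homomorphism to
each model in $\V$, and \emph{initial} if it is $\U$-initial. Unique choice
turns this property into a recursion operator. So the initial models of the
theories in Example~\ref{exa:eq} are exactly the QWI-types and, in the
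unsorted case, the QW-types. We write (a$_\V$)--(d$_\V$) for the statements
in Theorem~\ref{thm:main} with ``$\V$-initial'' in place of ``initial''.

The next lemma is the usual last step of the adjoint functor theorem.

\begin{lemma}[\textbf{Weak initiality suffices}]\label{lem:weak}
If a small model $W$ of a partial Horn theory has a homomorphism to every
model in $\V$, then the theory has a $\V$-initial model.
\end{lemma}

\begin{proof}
Call a subfamily $N\subseteq W$ \emph{closed} if it contains $a_W\,u$
whenever $u\in\dom a_W$ takes values in $N$. Such an $N$ is a partial
algebra, with $\dom a_N=\dom a_W\cap N^{B\,a}$. By induction, a term has
value $m$ at $\rho:N^V$ in $W$ iff $m$ lies in $N$ and the term has value
$m$ in $N$. Hence $N$ is a model.

The intersection $W_0$ of all closed subfamilies is closed, and it is small
because $\Prop$ is impredicative. By restriction it has a homomorphism to
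every model in $\V$. Two homomorphisms from $W_0$ to the same model agree
on a closed subfamily, and so they agree on $W_0$.
\end{proof}

\section{Reduction to QW-types}\label{sec:reduction}

This section proves the following theorem.

\begin{theorem}[\textbf{Reduction}]\label{thm:reduction}
If every unsorted system of equations has a $\V$-initial algebra, then
every partial Horn theory has a $\V$-initial model.
\end{theorem}

The models of a partial Horn theory need not form a variety, so we cannot
look for an equational theory with the same models. By
Lemma~\ref{lem:weak}, however, it is enough to find an equational theory
whose algebras give rise functorially to models, in such a way that every
model arises. The algebras needed for the last requirement will be carried
by power types.

\subsection{Removing conditions}
Over an unsorted signature, a \emph{conditional system} is a small family
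of clauses
\begin{equation}\label{eq:clause}
 \textstyle\bigwedge_{h:H_e}s_{e,h}=t_{e,h}\ \Longrightarrow\ l_e=r_e
 \qquad(e:E)
\end{equation}
where $H_e$ is small and the terms are over a small type $V_e$. Clauses are
interpreted in total algebras, and we write $t[\rho]$ for the value of a
term, or tuple of terms, in such an algebra.

The operations $g_e$ below are an infinitary form of the ``if equal''
operation with which Claessen and Smallbone \cite{CS18} encode Horn clauses
for equational theorem provers. Classically it is interpreted by a case
distinction. What we need is that on a power type it can be interpreted
without one.

\begin{lemma}[\textbf{Guards}]\label{lem:guard}
Assume \textup{(a$_\V$)}. For every conditional system there is a small
total algebra $Q$ that satisfies it and has a homomorphism to every total
algebra satisfying it whose carrier is $\Pow Z$ for some $Z:\V$.
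\end{lemma}

\begin{proof}
For each $e:E$, add an operation $g_e$ of arity $H_e+H_e+\one$ to the
signature. Consider the equations
\begin{align}
 g_e(x,x,z)&=z \label{eq:g1}\\
 g_e(s_e,t_e,l_e)&=g_e(s_e,t_e,r_e) \label{eq:g2}
\end{align}
with variables $H_e+\one$ and $V_e$ respectively. Let $Q$ be their
$\V$-initial algebra. If the premises of \eqref{eq:clause} hold at
$\rho:V_e\to Q$, then $s_e[\rho]=t_e[\rho]$ by function extensionality.
By \eqref{eq:g1}, the two sides of \eqref{eq:g2} then have values
$l_e[\rho]$ and $r_e[\rho]$. So $Q$ satisfies the clauses.

Now take an algebra on $\Pow Z$ for the original signature that satisfies
the clauses. For $x,y:H_e\to\Pow Z$ and $z:\Pow Z$, put
\[
 g_e(x,y,z)=\{w:Z\mid x=y\ \wedge\ w\in z\}.
\]
Then \eqref{eq:g1} holds. An element $w$ belongs to the value at $\rho$ of
the left side of \eqref{eq:g2} iff $s_e[\rho]=t_e[\rho]$ and
$w\in l_e[\rho]$, and similarly for the right side. The first conjunct
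implies $l_e[\rho]=r_e[\rho]$, so the two sides have the same elements.
Thus \eqref{eq:g2} holds, and initiality gives a homomorphism
$Q\to\Pow Z$.
\end{proof}

\subsection{Removing sorts and partiality}
Let $\Th$ be a partial Horn theory with signature $(I,A,B)$. By splitting
conclusions, we may assume that its sequents have the form
\begin{equation}\label{eq:seq}
 \textstyle\bigwedge_{h:H}s_h\doteq t_h\ \vdash_V\ l\doteq r.
\end{equation}
Form the unsorted signature consisting of the operations $a:A$ with arities
$B\,a$, a constant $\top$, and a unary operation $d_i$ for each $i:I$.
Terms of $\Th$ become terms over this signature when their sorts are
forgotten. Write $D_i(x)$ for the equation $d_i(x)=\top$. It serves as an
existence predicate in the manner of Scott \cite{Sco79}. For a term $t$ of
$\Th$ of sort $i$, we abbreviate $D_i(t)$ to $D(t)$.

Let $\Th^\flat$ be the following conditional system. For each $a:A$ and
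$b:B\,a$ it has the clause
\begin{equation}\label{eq:strict}
 D_{\srt a}(a(x))\ \Longrightarrow\ D_{\srt b}(x_b).
\end{equation}
For each sequent \eqref{eq:seq} it has two clauses, written together as
\begin{equation}\label{eq:transl}
 \textstyle\bigwedge_{v:V}D(v)\ \wedge\
 \bigwedge_{h:H}\bigl(s_h=t_h\wedge D(s_h)\bigr)
 \ \Longrightarrow\ l=r\ \wedge\ D(l).
\end{equation}

A total algebra $X$ for the unsorted signature determines a partial algebra
$\Gamma X$, with
\[
 (\Gamma X)_i=\{x:X\mid D_i(x)\},\qquad
 \dom a_{\Gamma X}=\{u:(\Gamma X)^{B\,a}\mid D_{\srt a}(a_X\,u)\},
\]
and with $a_{\Gamma X}$ the restriction of $a_X$. A homomorphism $X\to Y$
preserves $\top$ and each $d_i$, so it restricts to a homomorphism
$\Gamma X\to\Gamma Y$.

\begin{lemma}\label{lem:gamma}
Suppose that $X$ satisfies the clauses \eqref{eq:strict}. Then $X$
satisfies the clauses \eqref{eq:transl} iff $\Gamma X$ is a model of $\Th$.
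\end{lemma}

\begin{proof}
Let $\rho:(\Gamma X)^V$. We claim that a term $t$ of sort $i$ is defined at
$\rho$ in $\Gamma X$ iff $D_i(t[\rho])$ holds in $X$, and that its value
is then $t[\rho]$.

This is clear for variables. If $a(t)$ is defined, then by induction the
values of the $t_b$ are the $t_b[\rho]$. So its value is $a(t)[\rho]$,
which therefore lies in $(\Gamma X)_{\srt a}$. Conversely, suppose that
$D_{\srt a}(a(t)[\rho])$. By \eqref{eq:strict} each $t_b[\rho]$ satisfies
$D_{\srt b}$, so by induction it is the value of $t_b$. The tuple of these
values lies in $\dom a_{\Gamma X}$, so $a(t)$ is defined. This proves the
claim.

By the claim, \eqref{eq:transl} holds in $X$ exactly when \eqref{eq:seq}
holds in $\Gamma X$.
\end{proof}

\begin{lemma}\label{lem:power}
For every model $M$ of $\Th$ in $\V$, there are $Z:\V$ and a total algebra
$X$ with carrier $\Pow Z$ such that $X$ satisfies $\Th^\flat$ and
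$\Gamma X\cong M$.
\end{lemma}

\begin{proof}
Let $Z=\one+\sum_{i:I}M_i$. For $m:M_i$, let $\name m:\Pow Z$ be the
singleton containing $(i,m)$. The function $\name{-}$ is injective on each
$M_i$. Let $\top$ be the whole of $Z$, and define
\begin{align*}
 d_i(x)&=\{z:Z\mid\exists(m:M_i).\ x=\name m\},\\
 a_X(x)&=\{z:Z\mid\exists(u\in\dom a_M).\
   (\forall b.\ x_b=\name{u_b})\ \wedge\ z\in\name{a_M\,u}\}.
\end{align*}
As $Z$ is inhabited, $D_i(x)$ holds iff $x=\name m$ for some $m:M_i$. By
unique choice, $\name{-}:M_i\to(\Gamma X)_i$ is invertible.

If $D_{\srt a}(a_X(x))$ holds, then $a_X(x)$ is inhabited, so
$x=(\name{u_b})_b$ for some $u\in\dom a_M$. In particular
\eqref{eq:strict} holds. Conversely, if $x$ has this form, then $u$ is
unique and $a_X(x)=\name{a_M\,u}$, which satisfies $D_{\srt a}$. So
$\name{-}$ matches up the domains and the values of the operations, and is
an isomorphism $M\cong\Gamma X$. Hence $\Gamma X$ is a model, and $X$
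satisfies \eqref{eq:transl} by Lemma~\ref{lem:gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Apply Lemma~\ref{lem:guard} to $\Th^\flat$ to obtain $Q$. By
Lemma~\ref{lem:gamma}, $\Gamma Q$ is a small model of $\Th$. Given a model
$M$ in $\V$, take $X$ as in Lemma~\ref{lem:power}. There is a homomorphism
$Q\to X$, and hence a homomorphism $\Gamma Q\to\Gamma X\cong M$. Now apply
Lemma~\ref{lem:weak}.
\end{proof}

\begin{remark}[\textbf{Free models}]
Let $\Th'$ extend $\Th$ by further sorts, operations and sequents, and let
$M$ be a small model of $\Th$. Add to $\Th'$ a constant $c_m$ for each
element $m$ of $M$, with axioms $c_m\dfd$, and axioms
$a((c_{u_b})_b)\doteq c_{a_Mu}$ for $u\in\dom a_M$. A model of the
resulting theory is a model $N$ of $\Th'$ with a homomorphism from $M$ to
the $\Th$-reduct of $N$. So if $\U$ has QW-types, the free $\Th'$-model on
$M$ exists.
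\end{remark}

\section{Regular sizes}\label{sec:rs}

Recall from \cite[Section~4]{FPS22} that a small family $(C,E)$ is a
\emph{wisc} for $Y:\U$ if for every surjection $q:X\to Y$ with $X:\U$,
there are $c:C$ and $f:E\,c\to X$ with $q\circ f$ surjective. The axiom
$\IWISC$ says that for each small family $(A,B)$, some small family is a
wisc for every $B\,a$.

Our hypothesis asks only for bounds on witnesses, and not for any function
that selects them. It is a type-theoretic relative of the weakly regular
sets of constructive set theory \cite{AR01}.

\begin{definition}[\textbf{Regular sizes}]\label{def:rs}
A type $\Size$ with a well-founded relation $<$ is \emph{regular for} a
type $Y$ if for every $\varphi:Y\to\Size\to\Prop$,
\begin{equation}\label{eq:regular}
 (\forall y.\,\exists i.\ \varphi\,y\,i)\ \to\
 \exists j.\,\forall y.\,\exists i<j.\ \varphi\,y\,i.
\end{equation}
The universe $\U$ satisfies $\RS$ if for all $A:\U$ and $B:A\to\U$, there
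is a small type with a well-founded relation that is regular for every
$B\,a$.
\end{definition}

The following lemma is a constructive counterpart of van den Berg's
derivation of regular cardinals from WISC \cite{vdB12}.

\begin{lemma}\label{lem:wisc}
$\IWISC$ implies $\RS$.
\end{lemma}

\begin{proof}
Let $(C,E)$ be a wisc for every $B\,a$. Let $\Size$ be the W-type of
$(C,E)$, with constructor $\sup$, and put $i<\sup(c,g)$ iff $i=g\,z$ for
some $z$. Structural induction shows that $<$ is well-founded.

Suppose that $\varphi$ satisfies the premise of \eqref{eq:regular} with
$Y=B\,a$. Then the projection $\{(y,i)\mid\varphi\,y\,i\}\to B\,a$ is a
surjection with small domain. So there are $c:C$, a surjection
$p:E\,c\to B\,a$ and a function $g:E\,c\to\Size$ with
$\varphi\,(p\,z)\,(g\,z)$ for all $z$. Take $j=\sup(c,g)$.
\end{proof}

\section{Construction of QW-types}\label{sec:construction}

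\begin{theorem}[\textbf{Existence}]\label{thm:existence}
If $\U$ satisfies $\RS$, then every unsorted system of equations has a
$\V$-initial algebra.
\end{theorem}

In \cite{FPS22}, sizes index a diagram whose colimit is the QW-type. We use
them only to verify a solution set condition. Call $Y$ a
\emph{subquotient} of $C$ if there is a surjection onto $Y$ from a subtype
of~$C$.

\begin{definition}[\textbf{Bounded signature}]
An unsorted signature is \emph{bounded} if there is a small type $C$ such
that every total algebra in $\V$ has a subalgebra whose carrier is a
subquotient of~$C$.
\end{definition}

\begin{lemma}\label{lem:bounded}
Every system of equations over a bounded signature has a $\V$-initial
algebra.
\end{lemma}

\begin{proof}
Let $J$ be the type of triples consisting of a subtype of $C$, an
equivalence relation on it, and an algebra structure on the quotient that
satisfies the equations. Then $J$ is small. So the product $W$ of the
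algebras indexed by $J$ is a small algebra satisfying the equations.

Let $X$ in $\V$ satisfy the equations, and let $X_0$ be a subalgebra that
is a subquotient of $C$. Then $X_0$ satisfies the equations. By unique
choice, its carrier is isomorphic to the quotient of a subtype of $C$ by
the kernel of the given surjection. So $X_0$ is isomorphic to a factor of
$W$, and there is a homomorphism $W\to X_0\subseteq X$. Apply
Lemma~\ref{lem:weak}.
\end{proof}

It remains to give codes to the elements of a subalgebra. To code
$a_X(u)$, we cannot choose a code for each $u_b$. As in Scott's trick, we
take instead \emph{all} its codes below some size.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By Lemma~\ref{lem:bounded}, it suffices to show that each unsorted
signature $(A,B)$ is bounded. Let $\Size$ be regular for every $B\,a$.
Define small types $C_i$ by well-founded recursion on $i:\Size$, and let
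$C$ be their sum:
\[
 C_i=\sum_{a:A}\Bigl(B\,a\to\Pow\Bigl(\sum_{j<i}C_j\Bigr)\Bigr),
 \qquad C=\sum_{i:\Size}C_i.
\]
Let $X$ be a total algebra in $\V$. Define relations
${\Vdash_i}:C_i\to X\to\Prop$ by well-founded recursion, letting
$(a,f)\Vdash_ix$ hold iff there is $u:B\,a\to X$ such that $x=a_X\,u$ and,
for every $b:B\,a$,
\begin{equation}\label{eq:codes}
 f\,b\text{ is inhabited}\quad\text{and}\quad
 \forall (j,c)\in f\,b.\ \ c\Vdash_ju_b.
\end{equation}

Each $\Vdash_i$ is single-valued, by well-founded induction. Indeed, let
$u$ and $u'$ both satisfy \eqref{eq:codes}. For each $b$ there exists
$(j,c)\in f\,b$, and the induction hypothesis at $j$ gives $u_b=u'_b$.
Hence $u=u'$. By unique choice it follows that
\[
 X_0=\{x:X\mid\exists i.\,\exists(c:C_i).\ c\Vdash_ix\}
\]
is a subquotient of $C$.

To see that $X_0$ is a subalgebra, let $u:B\,a\to X_0$. Apply
\eqref{eq:regular} to the predicate
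$\varphi\,b\,j=\exists(c:C_j).\ c\Vdash_ju_b$. This yields a size $i$ such
that for every $b$ the subtype
\[
 f\,b=\Bigl\{(j,c):\sum_{j<i}C_j\Bigm|c\Vdash_ju_b\Bigr\}
\]
is inhabited. Then $(a,f)\Vdash_ia_X\,u$, so $a_X\,u\in X_0$.
\end{proof}

\section{Encoding QIITs as partial Horn theories}\label{sec:qiit}

The idea of the encoding goes back to Cartmell \cite{Car86}: replace each
dependent sort by its total space. We give the details in order to show
that infinite arities do not bring in any use of choice.

\subsection{A schema for QIITs}
As in \cite[Section~7]{FPS22}, a signature is a finite piece of syntax,
written in an ambient context of the type theory. There are two kinds of
variable, \emph{parameters} $k$ and \emph{recursive variables} $x$. Below,
$K$ ranges over small types of the ambient type theory and $e$ over their
elements. Both may depend on parameters, but not on recursive variables or
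on the symbols being declared.

\begin{definition}[\textbf{QIIT signature}]\label{def:qiit}
\emph{Positive types} and their \emph{terms} are given by the grammar
\begin{align*}
 P&::=\one\ \mid\ S(e,t)\ \mid\ \textstyle\sum_{x:P}P'\ \mid\
      \prod_{k:K}P\ \mid\ t=_Pt'\\
 t&::=x\ \mid\ c(e,t)\ \mid\ \star\ \mid\ (t,t')\ \mid\ \pi_1t\ \mid\
      \pi_2t\ \mid\ \lambda k.\,t\ \mid\ t\,e\ \mid\ \mathsf{refl}
\end{align*}
with the usual typing rules. Two positive types are convertible when they
are built by the same formers from provably equal ambient types and terms,
where proofs may use the context and earlier declarations. A \emph{QIIT
signature} $\Theta$ is a finite list of declarations of \emph{sorts} and
\emph{constructors},
\[
 \textstyle S:\prod_{k:K}(P\to\Type)
 \qquad\text{and}\qquad
 c:\prod_{k:K}\prod_{x:P}P',
\]
in any order, where $P$ and $P'$ mention only earlier declarations. An
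\emph{algebra} in $\V$ is an interpretation of all the declared symbols,
with $\Type$ read as $\V$.
\end{definition}

An equality constructor is one for which $P'$ is an identity type. Identity
types may also occur in $P$. These are the declarations of
\cite[Section~3]{KK20} in uncurried form: external arguments there do not
depend on recursive ones, so they can be moved to the front and collected
in $K$. As in that paper, there are no equations between sorts.

Let $I$ be the type of pairs $(S,k)$, where $S$ is a declared sort and $k$
is a value of its parameter. An algebra $\bA$ gives an $I$-indexed family
of total spaces $\bA_{S,k}=\sum_{x:P}S(k,x)$. Each positive type $P$ has a
sorted type $|P|$ of \emph{positions}, which depends only on parameters:
\begin{gather*}
 |\one|=|t=t'|=\zero,\qquad |S(e,t)|=\one\ \text{ with sort }(S,e),\\
 \textstyle|\sum_{x:P}P'|=|P|+|P'|,\qquad
 |\prod_{k:K}P|=\sum_{k:K}|P|.
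\end{gather*}
An element $p$ of the interpretation of $P$ has a tuple of
\emph{coordinates} $\bar p:\bA^{|P|}$. The one coordinate of $y:S(e,t)$ is
$(t,y)$. The coordinates of a pair or a function are those of its
components. We treat a context $\Delta$ of recursive variables as an
iterated $\sum$-type.

By induction on $P$, using function extensionality and uniqueness of
identity proofs, $p\mapsto\bar p$ is injective. Positions and coordinates
are unchanged by conversion and commute with substitution.

A \emph{homomorphism} $\bA\to\bB$ is a family of functions
$h_{S,k}:\bA_{S,k}\to\bB_{S,k}$ such that:
\begin{enumerate}[label=(H\arabic*)]
\item if $h_{S,k}(x,y)=(x',y')$, then $\bar x'=h\circ\bar x$;
\item for each constructor $c$, if arguments $x$ in $\bA$ and $x'$ in $\bB$
 satisfy $\bar x'=h\circ\bar x$, then
 $\overline{c(k,x')}=h\circ\overline{c(k,x)}$.
\end{enumerate}
This is the usual notion, written for total spaces: $h$ respects indexing
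and commutes with the constructors. Initiality of an algebra is equivalent
to its having a dependent eliminator \cite[Theorem~1]{KK20}.

\subsection{From signatures to theories}
We make the total spaces of $\bA$ into a partial algebra $M(\bA)$ with the
following operations.
\begin{itemize}
\item For each sort $S:\prod_k(P\to\Type)$, each $k$ and each $v:|P|$,
 there is a unary operation $\ind_{S,k,v}$ from sort $(S,k)$ to sort
 $\srt v$. It is total and sends $(x,y)$ to $\bar x_v$.
\item For each constructor $c:\prod_k\prod_{x:P}P'$, each $k$ and each
 $w:|P'|$, there is an operation $c_{k,w}$ of arity $|P|$ and sort
 $\srt w$. It is defined just at the tuples $\bar x$ with $x:P$, and sends
 $\bar x$ to $\overline{c(k,x)}_w$.
\end{itemize}
We write $\ind_{S,k}(y)$ and $c_k(x)$ for the tuples of terms obtained by
letting $v$ and $w$ vary.

\begin{lemma}[\textbf{Definability}]\label{lem:definable}
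To each positive type $P$ in a context $\Delta$ one can assign a formula
$\varphi_P$ over $|\Delta|+|P|$, and to each term $t:P$ a tuple
$t^*:T(|\Delta|)^{|P|}$, such that for every algebra $\bA$ and every value
$\delta$ of $\Delta$ in $\bA$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\varphi_P$ holds at $(\bar\delta,u)$ in $M(\bA)$ iff $u=\bar p$ for
 some $p:P(\delta)$;
\item $t^*$ is defined at $\bar\delta$, with values $\overline{t(\delta)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use simultaneous induction on the typing derivations, uniformly in the
parameters. Let $\varphi_\one$ be the empty conjunction, and put
\begin{align*}
 \varphi_{S(e,t)}&=\textstyle\bigwedge_v\ \ind_{S,e,v}(y)\doteq t^*_v, &
 \varphi_{\sum_{x:P}P'}&=\varphi_P\wedge\varphi_{P'},\\
 \varphi_{t=t'}&=\textstyle\bigwedge_v\ t^*_v\doteq t'^{\,*}_v, &
 \varphi_{\prod_{k:K}P}&=\textstyle\bigwedge_{k:K}\varphi_P.
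\end{align*}
Here $y$ is the single position of $S(e,t)$, and the $k$th conjunct of the
last formula uses the $k$th summand of $\sum_k|P|$.

By (ii) and injectivity of coordinates, $\varphi_{S(e,t)}$ says that the
first component of $y$ is $t(\delta)$, and $\varphi_{t=t'}$ says that
$t(\delta)=t'(\delta)$. This gives (i) in those cases. For a $\sum$-type,
apply (i) to $P$ to obtain $p$, and then to $P'$ at $(\delta,p)$. For a
$\prod$-type, (i) gives for each $k$ a \emph{unique} element with the
required coordinates, and unique choice assembles these into a function.
The converse implications in these two cases are immediate.

For terms, let $x^*$ be the tuple of the variables at the positions of $x$,
and let $c(e,t)^*=c_e(t^*)$. Pairing and abstraction concatenate tuples.
Projection and application restrict a tuple to a summand. The terms $\star$
and $\mathsf{refl}$ give the empty tuple, and conversion leaves a tuple
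unchanged. In each case (ii) follows from the induction hypothesis and the
definitions of coordinates and of $M(\bA)$.
\end{proof}

Let $\Th_\Theta$ be the theory with the sequent \eqref{eq:ax1} for each
sort and each $k$, and the sequents \eqref{eq:ax2} and \eqref{eq:ax3} for
each constructor and each $k$:
\begin{align}
 &\vdash_y\ \textstyle\bigwedge_v\ind_{S,k,v}(y)\dfd\ \wedge\
   \varphi_P(\ind_{S,k}(y)) \label{eq:ax1}\\
 \varphi_P(x)\ &\vdash_x\ \textstyle\bigwedge_wc_{k,w}(x)\dfd\ \wedge\
   \varphi_{P'}(x,c_k(x)) \label{eq:ax2}\\
 c_{k,w}(x)\dfd\ &\vdash_x\ \varphi_P(x)\qquad(w:|P'|) \label{eq:ax3}
\end{align}
Here $y$ is a variable of sort $(S,k)$ and $x$ is a $|P|$-tuple of
variables. By Lemma~\ref{lem:definable}, each $M(\bA)$ is a model of
$\Th_\Theta$.

\begin{proposition}[\textbf{Encoding}]\label{prop:encoding}
The homomorphisms $\bA\to\bB$ are exactly the homomorphisms
$M(\bA)\to M(\bB)$. Every small model of $\Th_\Theta$ is isomorphic to
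$M(\bA)$ for some small algebra~$\bA$.
\end{proposition}

\begin{proof}
We use induction on the length of $\Theta$, the empty case being trivial.

For the first claim, let $h$ be a family of functions that is a
homomorphism for all but the last declaration. If that declaration is a
sort, preservation of the new operations is (H1). Suppose it is a
constructor. Since $\varphi_P$ involves only earlier operations, $h$
preserves it. So for each $x:P$ in $\bA$ there is a unique $x':P$ in $\bB$
with $\bar x'=h\circ\bar x$. Thus $h$ preserves the domains of the
$c_{k,w}$, and it preserves their values iff (H2) holds.

For the second claim, let $N$ be a small model. By induction, and transport
along an isomorphism, we may assume that its reduct to the earlier
declarations is $M(\bA)$.

If the last declaration is a sort $S$, then by \eqref{eq:ax1} and
Lemma~\ref{lem:definable}, for each $y:N_{S,k}$ there is a unique $p(y):P$
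whose coordinates are $\ind_{S,k}(y)$. Put
$S(k,x)=\{y:N_{S,k}\mid p(y)=x\}$. Then $y\mapsto(p(y),y)$ is a bijection
from $N_{S,k}$ to the new total space, and it commutes with the operations
$\ind_{S,k,v}$.

If the last declaration is a constructor $c$, then by \eqref{eq:ax2} and
Lemma~\ref{lem:definable}, for each $x:P$ the tuple $c_k(\bar x)$ is
defined in $N$ and is the tuple of coordinates of a unique element of
$P'(x)$. Let $c(k,x)$ be that element. By \eqref{eq:ax3}, the operations
$c_{k,w}$ of $N$ are defined at no other tuples. So they are the operations
induced by $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1) and (2)]
Theorem~\ref{thm:reduction} gives (a$_\V$)$\Rightarrow$(c$_\V$), and
Example~\ref{exa:eq} gives
(c$_\V$)$\Rightarrow$(b$_\V$)$\Rightarrow$(a$_\V$). By
Proposition~\ref{prop:encoding}, a $\V$-initial model of $\Th_\Theta$ is
isomorphic to some $M(\bA)$, and $\bA$ is then $\V$-initial. So (c$_\V$)
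implies every instance of (d$_\V$).

For the converse, take a system of equations $(E,V,l,r)$ over an unsorted
signature $(A,B)$ as ambient context. Declare a sort $Q$ and constructors
$\mathsf{intro}(a,x):Q$ and $\ev(e,t,\rho):Q$. Here $a:A$, $e:E$ and
$t:T(V_e)$ are parameters, while $x:B\,a\to Q$ and $\rho:V_e\to Q$ are
recursive variables. Add equality constructors
\begin{gather*}
 \ev(e,v,\rho)=\rho\,v,\qquad
 \ev(e,a(t),\rho)=\mathsf{intro}(a,\lambda b.\,\ev(e,t_b,\rho)),\\
 \ev(e,l_e,\rho)=\ev(e,r_e,\rho).
\end{gather*}
The first two force $\ev$ to be evaluation of terms, which is preserved by
any function that preserves $\mathsf{intro}$. So this signature has the
same algebras and homomorphisms as the system of equations, and (d$_\V$)
implies (a$_\V$).

Taking $\V=\U$ gives (1). Part~(2) follows from Lemma~\ref{lem:wisc} and
Theorem~\ref{thm:existence}, since $\V$ was arbitrary and initial objects
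are unique up to isomorphism.
\end{proof}

\section{The strength of the hypothesis}\label{sec:strength}

\subsection{Necessity under excluded middle}
Following Blass \cite[Section~9]{Bla83}, we obtain a regular well-order as
an initial algebra. That it is linearly ordered is shown by the argument of
the Bourbaki--Witt theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (3)]
Assume excluded middle and (c). Let $(A,B)$ be a small family, enlarged so
that it includes $\zero$ and $\two$. Consider posets that have joins of all
$(B\,a)$-indexed families and a function $s$ satisfying $x\le s\,x$. These
are the models of a partial Horn theory with total operations $s$ and
$\bigvee_a$, in which $x\le y$ abbreviates $x\vee y\doteq y$. Let $O$ be
the initial model. A subtype closed under $s$ and the given joins is a
model whose inclusion has a section, so it is all of $O$. We refer to this
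as induction on $O$.

Write $y<x$ for $y\le x\wedge y\ne x$. Call $x$ \emph{normal} if $y<x$
implies $s\,y\le x$.

\emph{Step 1: if $x$ is normal, then every $y$ satisfies $y\le x$ or
$s\,x\le y$.} Use induction on $y$. For a join, either some member is above
$s\,x$ or all are below $x$. For $s\,y$: if $y<x$ then $s\,y\le x$, while
if $y=x$ or $s\,x\le y$ then $s\,x\le s\,y$.

\emph{Step 2: $O$ is well-ordered.} For normal elements $x$ and $x_b$ we
have
\begin{equation}\label{eq:below}
 y<s\,x\ \to\ y\le x,\qquad\qquad
 \textstyle y<\bigvee_bx_b\ \to\ \exists b.\ y<x_b.
\end{equation}
The first is immediate from Step~1. For the second, some $b$ has
$x_b\not\le y$. Then $s\,x_b\not\le y$, so $y<x_b$ by Step~1.

By \eqref{eq:below}, the normal elements are closed under $s$ and joins. So
every element is normal, and $O$ is linearly ordered by Step~1. Now suppose
that $\varphi\,x$ holds whenever $\varphi\,y$ holds for all $y<x$. By
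\eqref{eq:below}, $\{x\mid\forall y<x.\ \varphi\,y\}$ is closed under $s$
and joins. So $\varphi$ holds everywhere, and $<$ is well-founded.

\emph{Step 3: $x<s\,x$ for all $x$.} Suppose that $s\,m=m$. As $m$ is
normal, $\{y\mid y\le m\}$ is closed under $s$ and joins, so $m$ is the
greatest element. Make a model $O'$ by adding a new greatest element
$\infty$ to $O$, with $s'y=s\,y$ for $y<m$ and $s'm=s'\infty=\infty$. The
map $r:O'\to O$ that fixes $O$ and sends $\infty$ to $m$ is a homomorphism.
Let $h:O\to O'$ be the unique homomorphism. Then $r\circ h$ is the
identity, so $h\,y=y$ for all $y<m$.

The proper subtype $\{y\mid y<m\}$ cannot be closed under the operations.
So $m$ is obtained by $s$ or by a join from elements strictly below it, and
in either case $h\,m=m$. But then $m=h(s\,m)=s'(h\,m)=\infty$, a
contradiction.

\emph{Step 4: $O$ is regular for each $B\,a$.} Given $\varphi$ satisfying
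the premise of \eqref{eq:regular}, let $i_b$ be the least $i$ with
$\varphi\,b\,i$. This defines a function by Step~2 and unique choice. By
Step~3, $j=s(\bigvee_bi_b)$ is strictly above every $i_b$.

Thus (c) implies $\RS$. The converse is part~(2).
\end{proof}

\subsection{Two models}\label{sec:models}
We now work in ZFC with inaccessible cardinals
$\kappa_0<\kappa_1<\cdots$, as one does for the standard set-theoretic
interpretation of the universes. The first model adapts to a hierarchy of
universes the idea by which Karagila \cite{Kar14} and Roberts \cite{Rob15}
refute WISC, which is to provide too many independent covers of~$\N$.

\begin{proposition}[\textbf{Regular sizes without WISC}]
There is a model of the type theory with excluded middle in which every
universe satisfies $\RS$ and none satisfies $\IWISC$.
\end{proposition}

\begin{proof}
Pass to a model of set theory with choice and with a set of atoms divided
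into pairs $p_{\xi,k}$, for $\xi<\sup_n\kappa_n$ and $k<\omega$. Let $G$ be
the group of permutations of the atoms that fix each pair setwise. The
hereditarily finitely supported objects form a model $\mathcal N$ of ZF
with atoms \cite[Chapter~4]{Jec73}. Cardinalities below are computed
outside $\mathcal N$.

Let $\U_n$ consist of the sets in $\mathcal N$ whose transitive closure has
cardinality less than $\kappa_n$ and contains only atoms with
$\xi<\kappa_n$. This set is $G$-invariant and its transitive closure has
cardinality $\kappa_n$, so $\U_n\in\U_{n+1}$. It contains $\omega$. Since
$\kappa_n$ is inaccessible, it is closed under subsets, power sets, and
sums and products of families, all formed in $\mathcal N$. The usual
set-theoretic interpretation, which needs no choice, therefore gives a
model of the type theory with excluded middle.

Given a family $(A,B)$ in $\U_n$, take an infinite regular cardinal
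$\mu<\kappa_n$ greater than the cardinality of every $B\,a$. Every function
$B\,a\to\mu$ is bounded. By taking least witnesses, we see that the ordinal
$\mu\in\U_n$ is regular for each $B\,a$. So $\RS$ holds.

Now let $(C,E)$ be any family in $\U_n$. Choose $\xi<\kappa_n$ such that no
atom of $X=\bigcup_kp_{\xi,k}$ occurs in the transitive closure of any
$E\,c$. Then $X\in\U_n$, and the surjection $q:X\to\omega$ sending the
elements of $p_{\xi,k}$ to $k$ lies in $\mathcal N$. Suppose that
$f:E\,c\to X$ lies in $\mathcal N$ and $q\circ f$ is surjective. Choose $k$
such that $p_{\xi,k}$ is disjoint from a finite support of $f$, and choose
$z$ with $f\,z\in p_{\xi,k}$. The transposition of $p_{\xi,k}$ fixes $f$
and $z$ but moves $f\,z$, which is impossible. So $\N$ has no wisc in
$\U_n$.
\end{proof}

Every universe of this model thus has QIITs by Theorem~\ref{thm:main},
although \cite[Theorem~6.1]{FPS22} applies to none of them. The second
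model shows that excluded middle cannot be omitted from part~(3).

\begin{proposition}[\textbf{QW-types without regular sizes}]\label{prop:glue}
There is a model of the type theory in which every universe has QW-types
and $\RS$ is valid for none.
\end{proposition}

\begin{proof}
We use the Sierpi\'nski topos, whose objects are functions
$X^\bullet\to X^\circ$, written $x\mapsto x^\circ$. It models type theory
in the standard way, with an object presented as the set $X^\circ$ together
with the family of fibres (cf.\ \cite{Shu15}). Its internal logic has two
stages. Stage $\circ$ is the ordinary set-theoretic model, and elements at
stage $\bullet$ are global elements.

We give the universes different sizes at the two stages. Let
$\U_n^\circ=V_{\kappa_n}$, and let the fibre over a set $X^\circ$ be the
set of functions $X^\circ\to V_{\kappa_{n+1}}$. Up to isomorphism, an
object $X$ lies in $\U_n$ iff $|X^\circ|<\kappa_n$ and
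$|X^\bullet|<\kappa_{n+1}$. So $\U_n$ lies in $\U_{n+1}$, contains $\N$ and
$\Prop$, and is closed under subobjects and $\sum$-types. It is also closed
under $\prod$-types: $(\prod_XY)^\circ$ is a product of sets $Y^\circ(x)$
indexed by $X^\circ$, and each fibre over it is a product of fibres of $Y$
indexed by $X^\bullet$.

\emph{QW-types exist.} By Lemma~\ref{lem:bounded}, it suffices to show that
every signature $(A,B)$ in $\U_n$ is bounded. Recall that for infinite
$\theta$, a set generated by at most $\theta$ partial operations, each of
arity at most $\theta$, has at most $2^\theta$ elements. So there is
$\mu<\kappa_n$, depending only on the signature, that bounds the size of
the least subalgebra of every algebra at stage $\circ$. This deals with
signatures and algebras at that stage.

Now let the signature and an algebra $X$ be global. Then $X^\circ$ is an
algebra. In addition, for each $a\in A^\bullet$ and each
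$u:B^\circ(a^\circ)\to X^\circ$, there is a partial operation on
$X^\bullet$. It sends each map $B^\bullet(a)\to X^\bullet$ lying over $u$
to an element lying over $a^\circ(u)$. Let $Y^\circ$ be the least
subalgebra of $X^\circ$. Let $Y^\bullet\subseteq X^\bullet$ be generated by
those partial operations for which $u$ takes values in $Y^\circ$. Then $Y$
is a subalgebra of $X$, with $|Y^\circ|\le\mu$ and $|Y^\bullet|\le\nu$ for
some $\nu<\kappa_{n+1}$ that depends only on the signature. So $Y$ embeds
in the small object $\mu\times\nu\to\mu$, as required.

\emph{$\RS$ is not valid.} Let $L$ be the small object $\kappa_n\to1$. If
$\RS$ were valid for $\U_n$, there would be a global small well-founded
object $\Size$ regular for both $\zero$ and $L$. Regularity for $\zero$
makes $\Size^\bullet$ non-empty. Its image $R\subseteq\Size^\circ$ has
fewer than $\kappa_n$ elements, so there is
$g:\kappa_n\to\Size^\bullet$ with $R=\{g(\xi)^\circ\mid\xi<\kappa_n\}$.

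Let $\varphi\subseteq L\times\Size$ be the graph of $g$ at stage $\bullet$
and everything at stage $\circ$. The premise of \eqref{eq:regular} holds at
both stages. So there is $j\in\Size^\bullet$ with $g(\xi)<j$ for all $\xi$.
Restricting to stage $\circ$ gives $r<j^\circ$ for all $r\in R$, and in
particular $j^\circ<j^\circ$. But well-founded relations are irreflexive.
\end{proof}

\section{Conclusion}

In the type theory of toposes, QW-types suffice to construct indexed,
conditional and inductive-inductive quotient types of arbitrary arity,
without raising the universe level. Regular sizes suffice to construct
QW-types, and classically no weaker hypothesis does. We end with three
matters that these results leave open.

\subsection*{A constructive converse}
By Proposition~\ref{prop:glue}, $\RS$ is not necessary constructively.
Boundedness of all signatures is a weaker sufficient condition, and it
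holds in both of our models. We do not know whether it follows from the
existence of QW-types. Nor do we know whether (a) implies (a$_\V$) without
excluded middle.

\subsection*{Predicativity and formalisation}
Power types are used in both Section~\ref{sec:reduction} and
Section~\ref{sec:construction}. They are available in the type theory for
which \cite[Theorem~6.1]{FPS22} is stated, but the Agda development
accompanying that paper is predicative. We make no claim about that weaker
setting, and the present proofs have not been machine-checked.

\subsection*{Higher dimensions}
Our arguments rely on uniqueness of identity proofs. It would be
interesting to know whether Lemma~\ref{lem:guard} has an analogue for
untruncated higher inductive-inductive types.

\end{document}
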